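\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Brm}{{\rm B}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\DM}{{\rm DM}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title[Chow groups with coefficients of $\Hg$]{The Chow groups with coefficients of the stack of hyperelliptic curves, in every genus and codimension}
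\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 2$ and every field of characteristic different from $2$, we compute the Chow groups with coefficients of $\Hg$ in all codimensions, for every cycle module on which the exponential characteristic is invertible. The cohomological invariants are the part of codimension zero. The result follows from an explicit decomposition of the integral motive of $\Hg$ into torsion Tate motives.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\mathcal X$ be a smooth quotient stack over a field $k$, and let $\Mcal$ be a cycle module, for instance Milnor K-theory or mod $\ell$ Galois cohomology ${\rm H}_\ell$. Rost's Chow groups with coefficients $A^i(\mathcal X,\Mcal)$ \cite{Rost} are graded by the codimension $i$ and by the degree of the coefficients. In degree zero they give the ordinary Chow groups. In codimension zero they give the cohomological invariants of $\mathcal X$ \cite{Pir1}.

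For the stack $\Hg$ of smooth hyperelliptic curves of genus $g$, these two edges have been studied in detail. The Chow ring was computed by Edidin and Fulghesu for $g$ even \cite{EF} and by Di Lorenzo for $g$ odd \cite{DL2}. Over an algebraically closed field the cohomological invariants were found by Pirisi \cite{Pir2,Pir3} and Di Lorenzo \cite{DL1}. Over any field, and for $g$ even, Di Lorenzo and Pirisi proved that $A^0(\Hg,{\rm H}_2)$ is free over ${\rm H}_2^\bullet(k)$ on generators of degrees $0,1,\dots,g+2$, and described the products \cite[Thm.~4.1]{DLP1}. In \cite{DLP2} they extended the additive statement to torsion cycle modules, and to odd $g$ up to an undetermined term in degree $g+2$. This leaves two natural questions.
\begin{itemize}
\item What is $A^i(\Hg,{\rm H}_\ell)$ for $i>0$? Is it still free over ${\rm H}^\bullet_\ell(k)$?
\item Is there one formula for all $g$, all $i$ and all cycle modules?
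\end{itemize}

We answer both. Let $\Lambda$ be $\ZZ$ in characteristic zero and $\ZZ[1/p]$ in characteristic $p$. For a prime $\ell\neq{\rm char}(k)$ define $b_m\in\ZZ[u,v]$ by
\[
\sum_{m} b_mz^m=\prod_{i\geq1}\frac{1+v(uz)^{\ell^i}}{1-v^2(uz)^{\ell^i}}.
\]
For $\ell=2$ we also need
\begin{gather*}
\omega_0=\frac{1+u^2v+u^3v+u^2v^2}{(1-u)(1-u^2)(1-u^3)},\qquad
\omega_{a+1}=\frac1{(1-u)^2}+\frac uv\,\omega_a,\\
b_m^{(i)}=\sum_{a\geq0}(uv)^{2a}\,\omega_{a+i}\,(b_{m-2a}-u^2v^2b_{m-2a-2}).
\end{gather*}
A subscript $<g$ denotes the sum over $m<g$. Set
\[
P_{g,\ell}=\begin{cases}
b_{<g} & \ell\nmid g(g+1)(2g+1),\\[3pt]
\dfrac{1+uv}{1-u}\,b_{<g} & \ell\mid 2g+1,\\[8pt]
\dfrac{(1+u^2v)b_{<g}+b_g+b_{g+1}}{1-u^2} & \ell\text{ odd},\ \ell\mid g(g+1),\\[8pt]
\dfrac{(1+uv)(1+u^2v)b_{<g}+(1+uv+u^2v+u^2v^2)b_g}{(1-u)(1-u^2)} & \ell=2,\ g\text{ even},\\[8pt]
b^{(0)}_{<g}+\dfrac{uv\,b_{<g}}{(1-u)^2}+u^3v^2b^{(1)}_{<g}+(1+uv)b^{(0)}_{g+1} & \ell=2,\ g\text{ odd}.
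\end{cases}
\]
Let $a_\ell(j,r)$ be the coefficient of $u^jv^r$ in $(P_{g,\ell}-1)/(1+v)$, and put
\[
W_g^{j,-1}=0,\qquad W_g^{j,0}=\CH^j(\Hg)\otimes\Lambda,\qquad
W_g^{j,r}=\bigoplus_\ell(\ZZ/\ell)^{a_\ell(j,r)}\quad(r\geq1).
\]

\begin{main}\label{A}
Let $g\geq2$ and let $k$ be a field of characteristic different from $2$.
\begin{enumerate}
\item For every cycle module $\Mcal$ of $\Lambda$-modules and every $i\geq 0$,
\[
A^i(\Hg,\Mcal)\simeq\bigoplus_{r\geq0}\Big(W_g^{i+r,r}\otimes\Mcal(k)\ \oplus\ {\rm Tor}_1\big(W_g^{i+r,r-1},\Mcal(k)\big)\Big),
\]
where degrees are raised by $r$ in the $r$-th summand.
\item The ${\rm H}^\bullet_\ell(k)$-module $A^*(\Hg,{\rm H}_\ell)$ is free. The number of generators of codimension $i$ and degree $r$ is the coefficient of $u^{i+r}v^r$ in $P_{g,\ell}$.
\item If $g$ is even, $A^*(\Hg,{\rm H}_2)$ is free of rank $4\sum_{m\leq g}b_m(1,1)$ over ${\rm H}_2^\bullet(k)[c_1,c_2]$, where $c_1,c_2$ come from $\Brm\GL_2$.
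\end{enumerate}
\end{main}

For $g$ even, the terms of codimension zero in $P_{g,2}$ are $1+uv+\dots+(uv)^{g+2}$, which is the additive statement of \cite[Thm.~4.1]{DLP1}. For $g$ odd there is one more term $u^2v^2$. When $g=2$ the basis in (3) has twelve elements: the five cohomological invariants, six classes of codimension one and degrees $1,1,2,2,3,3$, and one class of codimension two and degree $2$. Apart from (3) our results are additive: we do not give a presentation of the ring in positive codimension.

Theorem \ref{A} is a consequence of the following statement, which determines the higher Chow groups of $\Hg$ as well.

\begin{main}\label{B}
Under the same hypotheses, there is an isomorphism in $\DM(k,\Lambda)$
\[
M(\Hg)\simeq\Lambda\oplus\bigoplus_{j\geq1,\ r\geq0}W_g^{j,r}(j)[2j-r-1].
\]
\end{main}

The proof has two steps. In Section \ref{sec:disc} we compute the slices of the motive from a resolution of the discriminant, in the manner of Vassiliev \cite{Vas} and Gillet--Soul\'e \cite{GS}. We must then show that there are no extensions between the slices. These extensions lie in the motivic cohomology of $k$, so complex topology does not detect them all. In Section \ref{sec:lift} we rule them out by restricting to curves with extra automorphisms, which leads to an induction on the number of branch points. Section \ref{sec:main} deduces the theorems. The prime $2$ for odd $g$ is harder, because the quotient of the universal curve is a nontrivial conic. It is treated in Section \ref{sec:odd}.

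The closest earlier work in higher codimension is topological: see \cite{BC} for genus two, \cite{Coh,BCP} for punctured spheres and hyperelliptic mapping class groups, and \cite{Vai} for braid groups. The case distinction in Proposition \ref{conf} appears in Rossi's computation of the circle-equivariant homology of configuration spaces \cite{Ros}. Horel \cite{Hor} proved that the configuration spaces of the line have mixed Tate motives.

\subsection*{Notation}
We write $n=2g+2$, except where configuration spaces $C_n$ are concerned, and $N\{j\}=N(j)[2j]$. Theorem \ref{B} is stable under field extension, so outside the proof of Theorem \ref{A} we take $k$ to be a prime field. Categories of motives are stable $\infty$-categories. By $\Hb^*$ we mean mod $2$ \'etale cohomology over $\overline k$. Inequalities of series are coefficientwise.

\section{Preliminaries}

\subsection{The moduli stacks of hyperelliptic curves}
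Let $X_n\subset\bA^{n+1}$ be the space of square-free forms $f=\sum a_ix_0^{n-i}x_1^i$. By \cite[Cor.~4.7]{AV} we have $\Hg\simeq[X_n/G]$, where:
\begin{itemize}
\item for $g$ even, $G=\GL_2$ and $\gamma\cdot f=\det(\gamma)^g f\circ\gamma^{-1}$;
\item for $g$ odd, $G=\PGL_2\times\Gm$ and $([\gamma],c)\cdot f=c^{-2}\det(\gamma)^{g+1}f\circ\gamma^{-1}$.
\end{itemize}
Let $T\subset G$ be the diagonal torus. In both cases its character group has a basis $\lambda,t$ such that $a_i$ has weight $\chi+it$, with $\chi=2\lambda$. We put $R=\CH^*(\Brm T)\otimes\Lambda=\Lambda[\lambda,t]$.

\subsection{Tate motives and their slices}
The slice filtration \cite{HK} gives triangles $N_{\geq j}\to N\to N_{<j}$, exact in $N$ and compatible with twists and sums. Let $s_jN=(N_{\geq j})_{<j+1}$. For a $\Lambda$-module $L$ put
\[
W^{j,r}(N,L)=\Hom(N_{\geq j},L\{j\}[-r]).
\]
We call $j$ the weight and $r$ the degree. A class \emph{lifts} if it comes from the motivic cohomology group $\Hom(N,L\{j\}[-r])$. We apply this notation to a smooth quotient stack through its motive. Then $W$ is a module over the Chow ring and has Gysin sequences.

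Let $\Tcal$ be the thick subcategory generated by the motives $\bigoplus_{j\geq0}\Lambda\{j\}^{\oplus m_j}$ with all $m_j$ finite. It is closed under tensor products. The following properties hold for the generators, hence for all $N\in\Tcal$.
\begin{itemize}
\item We have $s_jN=\bW^j(N)^\vee\{j\}$ for perfect complexes $\bW^j(N)$ of uniformly bounded amplitude. Thus $W^{j,r}(N,L)=H_r(\bW^j(N)\otimes^{\mathbf L}L)$. We write $\bW=\bigoplus_j\bW^j$.
\item For $Y$ compact, $\Hom(Y,N_{\geq j})=0$ when $j\gg0$. Hence slices detect isomorphisms in $\Tcal$, and $\bigoplus s_jN=\prod s_jN$.
\item For fixed $i$, $\Hb^i(N_{\geq j})=0$ when $j\gg0$. Hence
\begin{equation}\label{betti}
\dim\Hb^i(N)\leq\sum_{2j-r=i}\dim W^{j,r}(N,\FF_2).
\end{equation}
\end{itemize}
When $\ell$ is fixed we put $P(N)=\sum\dim W^{j,r}(N,\FF_\ell)u^jv^r$.

We call $N\in\Tcal$ \emph{$\ell$-split} if every class in $W(N,\FF_\ell)$ lifts. Equivalently, $N\otimes\FF_\ell$ is a sum of Tate motives in $\DM(k,\FF_\ell)$. The mod $\ell$ motivic cohomology $H^{**}(N)$ is then free over $H^{**}(k)$ on the lifts of a basis. The property passes to summands and tensor products. It holds for $\Gm$, and for $\Brm\mu_\ell$, which is a $\Gm$-torsor over $\Brm\Gm$ with Chern class divisible by $\ell$.

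\begin{lm}\label{detect}
Let $N'\to N$ be a morphism in $\Tcal$, with $N'$ being $\ell$-split. Then $N$ is $\ell$-split in each of the following cases.
\begin{enumerate}
\item The map $W(N,\FF_\ell)\to W(N',\FF_\ell)$ is injective.
\item We have $\ell=2$, the map $\Hb^*(N)\to\Hb^*(N')$ is injective, and \eqref{betti} is an equality for all $i$.
\end{enumerate}
\end{lm}
\begin{proof}
Suppose by induction that the classes of weight less than $j$ lift, so that $N_{<j}$ is $\ell$-split. We claim that $H^{**}(N_{<j})\to H^{**}(N')$ is injective.

In case (1) this is a map of free $H^{**}(k)$-modules which is injective modulo the ideal of elements of positive weight. Filtering by the weight of the coefficients proves the claim. In case (2), equality in \eqref{betti} shows that $\Hb^*(N_{<j})$ injects into $\Hb^*(N)$, hence into $\Hb^*(N')$. The same filtration argument gives injectivity on \'etale cohomology over $k$. The motivic cohomology of a $2$-split motive injects into its \'etale cohomology, because this holds for ${\rm Spec}(k)$ \cite{Voe}. The claim follows.

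Therefore $H^{**}(N_{<j})\to H^{**}(N)$ is injective, and $H^{**}(N)\to H^{**}(N_{\geq j})$ is surjective. In weight $j$ this completes the induction.
\end{proof}

\begin{lm}\label{integral}
Let $N\in\Tcal$ be $\ell$-split for all $\ell$. Assume that $W^{j,r}(N,\Lambda)$ is zero for $r<0$ and is a sum of groups of prime order for $r>0$. Then $N\simeq\bigoplus s_jN$ and $W^{j,0}(N,\Lambda)=\Hom(N,\Lambda\{j\})$.
\end{lm}
\begin{proof}
The motive $N_{<j}$ is an iterated extension of motives $\Lambda\{i\}[-r]$ with $i<j$ and $r\geq0$. Since $H^a(k,L(b))=0$ for $a>b$, we get $H^a(N_{<j},L(j))=0$ for $a\geq2j$. This gives the last assertion, and shows that classes of degree $0$ or $1$ lift for any coefficients $L$.

Now $\bW^j(N)^\vee$ is a sum of complexes $\Lambda$, $(\Lambda/d)[-1]$ and $\FF_\ell[-r]$. The projection onto each summand is a class that lifts. The lifts define a map $N\to\prod s_jN=\bigoplus s_jN$ which is an isomorphism on slices.
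\end{proof}

\subsection{Equivariant motives}
Let $H$ be a linear algebraic group and let $\pi_i:U_i/H\to{\rm Spec}(k)$ be the usual approximations of $\Brm H$ (see \cite{Tot}). A motive over $\Brm H$ is a compatible system $N$ of motives $N^i$ over $U_i/H$, and we set $N_H={\rm colim}\,\pi_{i\sharp}N^i$. An $H$-variety $Z$ defines such a system $[Z]=p_!\Lambda$, where $p$ denotes the projections $(Z\times U_i)/H\to U_i/H$. By the six functor formalism \cite{CD}, $[Z]$ is contravariant for proper maps, has localization triangles and is invariant under universal homeomorphisms. For $Z$ smooth, $[Z]_H\{\dim Z\}=M([Z/H])$, and proper maps induce the pushforward on Chow groups.

Up to an affine bundle, $\pi:\Brm T\to\Brm G$ is the conic bundle $[\PP^1/G]$. Let $Q$ be its motive over $\Brm G$. The class $t$ is the Chern class of the relative tangent bundle, and $t^2$ comes from $\Brm G$. For $N$ over $\Brm G$ we have
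\begin{equation}\label{TG}
N_T\simeq N_G\oplus N_G\{1\}\qquad\text{if $g$ is even, or after inverting $2$.}
\end{equation}
In the first case this is the projective bundle formula. In the second the isomorphism is given by the classes $1$ and $t$.

\begin{lm}\label{PGL}
The motive $M(\Brm\PGL_2)$ belongs to $\Tcal$.
\end{lm}
\begin{proof}
Stratify the quadratic forms in $d$ variables by rank. The stratum of rank $r$ is a $\GL_d$-orbit whose stabilizer is an extension of ${\rm O}_r\times\GL_{d-r}$ by a vector group. Gysin triangles and induction give $M(\Brm{\rm O}_d)\in\Tcal$. Finally ${\rm O}_3\simeq\PGL_2\times\mu_2$, so $\Brm\PGL_2$ is a retract of $\Brm{\rm O}_3$.
\end{proof}

\section{Classes from the discriminant}\label{sec:disc}

For $I=\{d_1<\dots<d_r\}\subset\{1,\dots,\lfloor n/2\rfloor\}$, let
\[
F_I=\PP^{d_1}\times\PP^{d_2-d_1}\times\dots\times\PP^{d_r-d_{r-1}}
\]
be the variety of chains $h_1\mid\dots\mid h_r$ of binary forms up to scalars, with $\deg h_i=d_i$. Let $E_I\to F_I$ be the vector bundle of forms of degree $n$ divisible by $h_r^2$. For $I$ empty, $F_I$ is a point, $E_I=\bA^{n+1}$ and $\max I=0$. Forgetting members of a chain makes $F_I$, $E_I$ and $\PP E_I$ into cubical diagrams of proper maps.

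\begin{lm}\label{cube}
Let $Y\to\PP^n$ be an equivariant morphism and $Y_{\rm sm}$ the preimage of the square-free forms. Then $[Y_{\rm sm}]$ is the total fibre of the cube $I\mapsto[Y\times_{\PP^n}\PP E_I]$.
\end{lm}
\begin{proof}
Stratify $Y$ by the degree $d$ of the largest $h$ with $h^2\mid f$. For $d=0$ only the vertex $I=\emptyset$ is nonempty. Over a stratum with $d>0$, the map $\PP E_{I\cup\{d\}}\to\PP E_I$ is finite and bijective on geometric points for every $I\not\ni d$, so the total fibre vanishes. We conclude by localization.
\end{proof}

Suppose that $W$ of every vertex is concentrated in degree $0$. Then $\bW$ of the total fibre is the total complex of the Chow groups of the vertices, with $I$ in degree $|I|$ and with pushforwards as differentials.

The next lemma is an equivariant form of Karpenko's decomposition \cite{Kar}.

\begin{lm}\label{conic}
Let $g$ be odd. Over $\Brm G$, the motive of $F_I$ is a sum of twists of $\Lambda$ if all elements of $I$ are even, and a sum of twists of $Q$ otherwise.
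\end{lm}
\begin{proof}
For $d$ even, $\PP^d$ is the projectivization of a representation. For $d$ odd it becomes a projective bundle after pullback to any $[\PP^{d'}/G]$ with $d'$ odd. So it is enough to treat $\PP^d$ with $d$ odd.

The bundles $\OO(1,1)$ on $\PP^1\times\PP^d$ and $\OO(1)\otimes k^2$ on $\PP^d$ are $\PGL_2$-linearized. The correspondences $c_1(\OO(1,1))\,c_2(\OO(1)\otimes k^2)^i$ define a map $M(\PP^d)\to\bigoplus_{0\leq 2i<d}Q\{2i\}$, which is an isomorphism on a geometric fibre. After pullback to $[\PP^1/G]$ or $[\PP^d/G]$ it is a triangular matrix between sums of Tate motives, with invertible diagonal. By adjunction it is bijective on morphisms from its own source and from its own target, so it is an isomorphism.
\end{proof}

Taking $Y=\bA^{n+1}\smallsetminus0$ in Lemma \ref{cube}, and using Lemmas \ref{PGL} and \ref{conic} for $g$ odd, we see that the motives of $[X_n/T]$ and $\Hg$ lie in $\Tcal$.

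Now fix $\ell$ and localize at it. Let $\Gamma=\bigoplus_d\ZZ_{(\ell)}\,y^d/d!$, and call $d$ the \emph{size}. Let
\[
\BB=\bigotimes_{i\geq1}\Big(\bigwedge(e_i)\otimes\ZZ_{(\ell)}\langle\phi_i\rangle\Big),\qquad d\phi_i=\ell e_i,\quad de_i=0,
\]
where $e_i$ has degree $1$, the divided power variable $\phi_i$ has degree $2$, and both have size and weight $\ell^i$. The part $\BB_m$ of size $m$ vanishes unless $\ell\mid m$. Its differential is zero modulo $\ell$ and its series is $b_m$. For $m>0$ it is quasi-isomorphic to a sum of shifts of $\FF_\ell$.

\begin{lm}\label{tate}
Let $V$ be a graded $\Gamma$-module without $\ell$-torsion such that $y^{\ell-1}V\subset\ell V$. Then, naturally in $V$,
\[
\ZZ_{(\ell)}\otimes^{\mathbf L}_\Gamma V\simeq{\rm Cone}(y:V\to V)\otimes\BB.
\]
\end{lm}
\begin{proof}
Put $\zeta=y^{\ell-1}/\ell$, $y_0=y$ and $y_{i+1}=\zeta^{\ell^i}y_i$. Then $y_i^{\ell-1}=\ell\zeta^{\ell^i}$, and $\Gamma$ is the quotient of $\ZZ_{(\ell)}[y_0,y_1,\dots]$ by the regular sequence $\ell y_{i+1}-y_i^\ell$. By \cite[Thm.~4]{Tat}, a free resolution of $\ZZ_{(\ell)}$ over $\Gamma$ is obtained by adjoining exterior variables $\tilde e_i$ and divided power variables $\phi_{i+1}$, for $i\geq0$, with
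\[
d\tilde e_i=y_i,\qquad d\phi_{i+1}=\ell\tilde e_{i+1}-y_i^{\ell-1}\tilde e_i.
\]
By hypothesis $V$ is a module over $\Gamma[\zeta]\subset\mathbb Q[y]$. Over this ring we change variables to $e_0=\tilde e_0$ and $e_{i+1}=\tilde e_{i+1}-\zeta^{\ell^i}\tilde e_i$. Then $de_0=y$, $de_{i+1}=0$ and $d\phi_{i+1}=\ell e_{i+1}$.
\end{proof}

Let $C_n$ be the space of square-free monic polynomials of degree $n$, for any $n\geq0$. The group $\Gm$, with character $t$, acts on it by scaling the roots.

\begin{prop}\label{torus}
After localizing at $\ell$ we have the following.
\begin{enumerate}
\item Put $\overline V_d=R/(\chi(\chi+t))$ for $d>0$, $\overline V_0=R/(\chi)$ and $\overline V_d=0$ for $d<0$. For $n=2g+2$ with $g\geq0$,
\[
\bW([X_n/T])\simeq\bigoplus_{2m\leq n}K_{n-2m}\otimes\BB_m,\qquad
K_d=\big[\overline V_{d-2}\xrightarrow{(d-1)(2\chi+dt)}\overline V_d\big].
\]
\item For all $n$, $\bW([C_n/\Gm])\simeq\bigoplus_{2m\leq n}K'_{n-2m}\otimes\BB_m$. Here $K'_d$ is the cone of $d(d-1)t$ on $\Lambda[t]$ for $d\geq2$, and $K'_0=K'_1=\Lambda[t]$.
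\end{enumerate}
These identifications are linear over $R$ and $\Lambda[t]$ respectively.
\end{prop}
\begin{proof}
Let $Y_d\subset\PP^d$ be the open set of forms not divisible by $x_1^2$. It is a vector bundle over $\PP^1$ for $d>0$. If $\theta$ is the class of $\{a_0=0\}$, its $T$-equivariant Chow ring is
\[
V_d=R[\theta]/(\theta(\theta+t))\quad(d>0),\qquad V_0=R[\theta]/(\theta).
\]
Apply Lemma \ref{cube} to $Y_n$. The $h_i$ can be taken monic, so the vertex $I$ is
\[
\bA^{d_1}\times\dots\times\bA^{d_r-d_{r-1}}\times Y_{n-2d_r}.
\]
Multiplication of monic polynomials $\bA^a\times\bA^b\to\bA^{a+b}$ has degree $\binom{a+b}a$. The total complex is therefore the part of index $n$ of the normalized bar complex computing $\ZZ_{(\ell)}\otimes_\Gamma^{\mathbf L}V$, where $V=\bigoplus V_d$ and $y^a/a!$ acts by pushforward along $(h,f)\mapsto h^2f$.

This action commutes with $\theta$. The map $\bA^1\times Y_{d-2}\to Y_d$ is birational onto the discriminant, which has degree $2d-2$ and isobaric weight $d(d-1)$. So $y:V_{d-2}\to V_d$ sends $1$ to $(d-1)(2\theta+dt)$, and $y^{\ell-1}:V_{d-2\ell+2}\to V_d$ sends $1$ to
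\[
\prod_{i=0}^{\ell-2}(d-2i-1)\big(2\theta+(d-2i)t\big).
\]
This is divisible by $\ell$. For $\ell=2$ that is clear. For $\ell$ odd, either some $d-2i$ is $1$ modulo $\ell$, or all other residues occur. In the second case the residues $0$ and $2$ contribute the factor $4\theta(\theta+t)=0$. Thus Lemma \ref{tate} applies.

The $\Gm$-torsor $X_n\to\PP^n_{\rm sm}$ extends over the cube and has Chern class $\pm(\theta-\chi)$. Passing to $X_n$ amounts to taking the cone of $\theta-\chi$, which is injective on $V_d$ with cokernel $\overline V_d$. This proves (1). For (2), replace $Y_d$ by the open set $\{a_0\neq0\}$, and hence $V_d$ by $V_d/(\theta,\lambda)$.
\end{proof}

\begin{cor}\label{modl}
Let $g\geq2$.
\begin{enumerate}
\item The group $W^{j,r}([X_n/T],\Lambda)$ is a sum of groups of prime order for $r>0$, and $W([X_n/T],\mathbb Q)$ has series $1+u$.
\item The module $W([X_n/T],\FF_2)$ is free over $R/2$. The series of a basis is
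\[
(1+uv)(1+u^2v)b_{<g}+(1+uv+u^2v+u^2v^2)b_g+(1+uv)b_{g+1}.
\]
This also holds for $g=0$.
\item For $\ell$ odd, $P([X_n/T])=(1+u)P_{g,\ell}$. If $\ell\mid n(n-1)(n-2)$, then $W([X_n/T],\FF_\ell)$ embeds in a sum of modules $R/(\ell,\chi)$ and $R/(\ell,\chi+t)$. Otherwise it is $\FF_\ell[t]/(t^2)\otimes\bigoplus_{m<g}\BB_m$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The summands with $m>0$ have homology killed by $\ell$. The group $H_1(K_n)$ is the annihilator of $2(2g+1)(2\lambda+(g+1)t)$ in $R/(2\lambda(2\lambda+t))$. By unique factorization it is generated by $\lambda(2\lambda+t)$, so it is killed by $2$. Moreover $H_0(K_n)\otimes\mathbb Q=\mathbb Q[t]/(t^2)$.

(2) Replace each $\overline V_d$ by its two-term free resolution. All differentials are then even. The generators of $K_d$ have series $(1+uv)(1+u^2v)$ for $d>2$, series $1+uv+u^2v+u^2v^2$ for $d=2$, and series $1+uv$ for $d=0$.

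(3) Only indices $d\equiv n\pmod\ell$ occur. We compute the homology of $K_d$ modulo $\ell$.
\begin{itemize}
\item If $\ell\mid n-1$ the differential is zero, and $\overline V_d\subset R/(\chi)\times R/(\chi+t)$.
\item If $\ell\mid n$, then $H_0=R/(\chi)$. The module $H_1$ is zero for $d=0$, and otherwise it is a copy of $H_0$ generated in weight $2$.
\item If $\ell\mid n-2$, the same holds with $\chi+t$ and $d=2$ in place of $\chi$ and $d=0$.
\item Otherwise the differential is injective, with cokernel $\FF_\ell[t]/(t^2)$.
\end{itemize}
Summing over $m$ gives the result.
\end{proof}

\section{Lifting the classes}\label{sec:lift}

Write $C_d(U)$ for the space of unordered configurations of $d$ points on a curve $U$, so that $C_d=C_d(\mathbb G_a)$.

\begin{lm}\label{puncture}
Let $U$ be $\mathbb G_a$ or $\Gm$, and let $U'$ be the complement of the identity $e$. Then
\[
M(C_d(U'))\simeq\bigoplus_{i=0}^dM(C_{d-i}(U))(i)[i].
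\]
\end{lm}
\begin{proof}
Adding the point $e$ is a closed immersion $C_{d-1}(U')\to C_d(U)$ with complement $C_d(U')$. It factors as
\[
\{e\}\times C_{d-1}(U')\to U\times C_{d-1}(U')\to C_d(U),
\]
where the second map adds $e$ and translates, and is finite. The first map induces zero on the motives $[-]$, because $\CH_0(U)=0$. So the localization triangle splits, and we conclude by induction on $d$.
\end{proof}

We will use the following observation twice. Let a split torus $T'$ act on a smooth variety $X$, and let $i:Z\to X$ be a smooth invariant closed subvariety. Then
\begin{equation}\label{restrict}
\ker\big(W([X/T'],\FF_\ell)\to W([Z/T'[\ell]],\FF_\ell)\big)\text{ is killed by the class of $Z$.}
\end{equation}
Indeed $i_*i^*$ is multiplication by that class. Moreover $[Z/T'[\ell]]\to[Z/T']$ is an iterated $\Gm$-torsor with Chern classes divisible by $\ell$, so its pullback is injective.

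\begin{prop}\label{conf}
The variety $C_n$ is $\ell$-split for all $n$ and $\ell$. So are $C_n(\Gm)$ and $C_n(\Gm\smallsetminus1)$.
\end{prop}
\begin{proof}
By Lemma \ref{puncture} it is enough to treat $C_n$. We use induction on $n$, the cases $n\leq1$ being trivial. Let $N=M([C_n/\Gm])$.

Suppose first that $\ell\mid n(n-1)$. By Proposition \ref{torus}, $W(N,\FF_\ell)$ is free over $\FF_\ell[t]$. The fixed locus $Z$ of $\mu_\ell$ is defined by $a_i=0$ for $\ell\nmid i$, so its class is a nonzero multiple of a power of $t$. Its points are the polynomials $F(x^\ell)$ or $xF(x^\ell)$, hence $Z\simeq C_{\lfloor n/\ell\rfloor}(\Gm)$. By induction $Z\times\Brm\mu_\ell$ is $\ell$-split, and then so is $N$, by \eqref{restrict} and Lemma \ref{detect}. As $t$ acts injectively, $W(N,\FF_\ell)\to W(C_n,\FF_\ell)$ is surjective. So $C_n$ is $\ell$-split.

Suppose now that $\ell\nmid n(n-1)$. In the cube of $C_n$ the vertex $I$ contributes $\Lambda\{\max I\}$. For $2m<n$, multiplication by monic polynomials of degree $n-2m$ maps the product of $\bA^{n-2m}$ with the cube of $C_{2m}$ properly to the cube of $C_n$. This map is an isomorphism on the vertices with $\max I=m$. It gives a map $M(C_n)\to M(C_{2m})$ which is an isomorphism on $W^{m,*}$. By induction, all classes of weight less than $n/2$ on $C_n$ lift.

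The discriminant shows that $n(n-1)t=0$ in the Picard group of $[C_n/\Gm]$. Hence $M(C_n)\simeq N\oplus N(1)[1]$ modulo $\ell$. By Proposition \ref{torus}, $W(N,\FF_\ell)$ lives in weights $m\leq n/2$ divisible by $\ell$, and these are less than $n/2$. So $N$ is $\ell$-split, and therefore $C_n$ is too.
\end{proof}

\begin{prop}\label{split}
The stack $[X_n/T]$ is $\ell$-split for all $\ell$ and all $g\geq2$.
\end{prop}
\begin{proof}
Suppose that $\ell\mid n(n-1)(n-2)$, which includes $\ell=2$. For $c=0,1$, let $Z_c\subset X_n$ be defined by $a_i=0$ for $i\not\equiv c\pmod\ell$. Its class is $\varepsilon_c=\prod_{i\not\equiv c}(\chi+it)$. The element $\varepsilon_0$ is not a zero divisor on $R/\ell$ or $R/(\ell,\chi)$, and $\varepsilon_1$ is not one on $R/(\ell,\chi+t)$ for $\ell$ odd. By Corollary \ref{modl} and \eqref{restrict}, $W([X_n/T],\FF_\ell)$ injects into $\bigoplus_cW([Z_c/T[\ell]],\FF_\ell)$.

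A point of $Z_c$ is a square-free form $x_0^{c'}x_1^cF(x_0^\ell,x_1^\ell)$ with $0\leq c'<\ell$. So $Z_c$ is empty or isomorphic to some $\Gm\times C_d(\Gm)$, the first coordinate being $a_c$. The group $T[\ell]$ acts trivially on the second factor and through a character on the first. Hence $[Z_c/T[\ell]]$ is a product of $\Gm\times C_d(\Gm)$ with copies of $\Brm\mu_\ell$. We conclude by Proposition \ref{conf} and Lemma \ref{detect}.

Suppose that $\ell\nmid n(n-1)(n-2)$, and restrict along $C_n\to[X_n/T]$. The classes $1\otimes\BB_m/\ell$ of Corollary \ref{modl}(3) come from $[\PP^n_{\rm sm}/T]$. On that stack, restriction to $C_n$ is induced by $V_d\to V_d/(\theta,\lambda,t)$. By the naturality in Lemma \ref{tate}, these classes remain linearly independent on $C_n$. So the kernel of restriction consists of the multiples of $t$. By \eqref{TG},
\[
W([X_n/T],\FF_\ell)=W(\Hg,\FF_\ell)\oplus t\,W(\Hg,\FF_\ell),
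\]
and $t^2$ acts as zero. Thus $W(\Hg,\FF_\ell)$ injects into $W(C_n,\FF_\ell)$. Lemma \ref{detect} shows that $\Hg$ is $\ell$-split, and so is $[X_n/T]$ by \eqref{TG}.
\end{proof}

\section{The motive and the Chow groups with coefficients of $\Hg$}\label{sec:main}

One case is not covered by \eqref{TG}. We state it here and prove it in Section \ref{sec:odd}.

\begin{prop}\label{odd}
Let $g$ be odd and $\ell=2$. Then $\Hg$ is $2$-split, $P(\Hg)=P_{g,2}$, and the $2$-primary torsion of $W^{j,r}(\Hg,\Lambda)$ is killed by $2$ for $r>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{B}]
Combine \eqref{TG}, Corollary \ref{modl} and Propositions \ref{split} and \ref{odd}. For every $\ell$, the stack $\Hg$ is $\ell$-split and $P(\Hg)=P_{g,\ell}$. The groups $W^{j,r}(\Hg,\Lambda)$ are finite, except for $W^{0,0}=\Lambda$. They are sums of groups of prime order for $r>0$. They vanish for $r<0$, since no $P_{g,\ell}$ contains a negative power of $v$.

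By Lemma \ref{integral}, $M(\Hg)$ is the sum of its slices and $W^{j,0}(\Hg,\Lambda)=W_g^{j,0}$. A cyclic $\ell$-group in $W^{j,r}(\Hg,\Lambda)$ contributes $(1+v)u^jv^r$ to $P_{g,\ell}$, so $W^{j,r}(\Hg,\Lambda)\simeq W_g^{j,r}$ for all $r\geq0$. Finally, the dual of $(\Lambda/d)[r]$ is $(\Lambda/d)[-r-1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Purely inseparable extensions do not change the groups involved, so we may assume $k$ perfect. By \cite{Deg}, $\Mcal$ defines an object $\underline\Mcal$ of $\DM(k,\Lambda)$ such that $\Hom(M(X),\underline\Mcal(q)[q+i])$ is the part of degree $q-i$ of $A^i(X,\Mcal)$, for $X$ smooth. This extends to quotient stacks by approximation.

A summand $\Lambda(j)[b]$ contributes $\Mcal(k)$ to $A^{b-j}$ and nothing to the other $A^i$. So $(\Lambda/d)(j)[2j-r-1]$ contributes $\Mcal(k)/d$ to $A^{j-r}$ and the $d$-torsion of $\Mcal(k)$ to $A^{j-r-1}$. In $A^i$ the degrees are raised by $j-i$. Thus Theorem \ref{B} gives (1), and (2) is the case $\Mcal={\rm H}_\ell$.

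For $g$ even, $W(\Hg,\FF_2)$ is a graded $\FF_2[c_1,c_2]$-summand of the free module $W([X_n/T],\FF_2)$, so it is free. Its rank is read off from $P_{g,2}$. Lift a basis. The products of the lifts with the monomials in $c_1,c_2$ decompose $M(\Hg)\otimes\FF_2$ into Tate motives, so they give a basis of $A^*(\Hg,{\rm H}_2)$ over ${\rm H}_2^\bullet(k)$. This proves (3).
\end{proof}

\begin{rmk}
As a check, substitute $u=\tau^2$ and $v=\tau^{-1}$ in $P_{2,\ell}$. For $\ell=2,3,5$ we get
\[
\frac{1+\tau^2+2\tau^3+\tau^4+\tau^5}{(1-\tau)(1-\tau^4)},\qquad
\frac{1+\tau^3+\tau^4+\tau^5}{1-\tau^4},\qquad\frac1{1-\tau}.
\]
These are the Poincar\'e series of the genus two mapping class group \cite{BC}.
\end{rmk}

\section{The $g$ odd case}\label{sec:odd}

We now prove Proposition \ref{odd}. In this section $g$ is odd, $W$ has coefficients $\FF_2$, and $\bW$ is localized at $2$. For a motive $N$ over $\Brm G$, a subscript $G$ or $T$ on $W$, $\bW$, $P$ or $\Hb$ refers to $N_G$ or $N_T$. No subscript refers to the underlying motive over $k$.

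Apply Lemma \ref{cube} to $\bA^{n+1}\smallsetminus0$. The vertex $I$ is the fibre of the map $[E_I]\to[F_I]$ given by the zero section. So the motive $[X_n]\{n+1\}$ of $X_n$ over $\Brm G$ has a filtration with graded pieces $N_0,\dots,N_{g+1},N_\infty$. The piece $N_d$ is built from the $E_I$ with $\max I=d$, whose motives are $M(F_I)\{d\}$. The piece $N_\infty$ is built from all the zero sections. A cycle of dimension $i$ on $F_I$ has weight $2d-i$ and degree $|I|$ in $N_d$. It has weight $n+1-i$ and degree $|I|+1$ in $N_\infty$. We call $N_d$ even or odd according to the parity of $d$, and we count $N_\infty$ as even.

Under multiplication of forms, $\Pi=\bigoplus_d\CH_*(\PP^d)_{(2)}$ is the ring $\Gamma[q]$. Here $q^iy^j/j!$ is the class of the subspace of $\PP^{i+j}$ of forms divisible by $x_1^i$. The complex $\bW(N_d)$ is the part of size $d$ of the bar complex of $\ZZ_{(2)}\otimes^{\mathbf L}_\Pi\ZZ_{(2)}$. Up to a shift, $\bW(N_\infty)$ is the part of size $g+1$ of that of $\ZZ_{(2)}\otimes^{\mathbf L}_\Pi\ZZ_{(2)}[q]$. The subspaces above are $T$-invariant and multiply in the same way as cycles. Lemma \ref{tate} now gives
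\begin{equation}\label{pieces}
\bW(N_d)\simeq\Big(\bigwedge(e_0,\epsilon)\otimes\BB\Big)_d,\qquad
\bW(N_\infty)\simeq\BB_{g+1}[1],\qquad\bW_T\simeq R\otimes\bW.
\end{equation}
The classes $e_0$ and $\epsilon$ correspond to $y$ and $q$. They have size $1$, degree $1$ and weights $1$ and $2$. Hence
\begin{equation}\label{series}
P(N_d)=\begin{cases}b_d+u^3v^2b_{d-2}&d\text{ even},\\(1+u)uv\,b_{d-1}&d\text{ odd},\end{cases}
\qquad P(N_\infty)=uv\,b_{g+1}.
\end{equation}
Comparing with Corollary \ref{modl}(2), we find
\begin{equation}\label{Tdeg}
\sum_dP_T(N_d)=P([X_n/T]).
\end{equation}

\subsection{An upper bound}

\begin{lm}\label{BG}
We have $P(\Brm G)\leq\omega_0$.
\end{lm}
\begin{proof}
By Corollary \ref{modl}(2) for $g=0$ and \eqref{TG}, $W([X_2/\GL_2])$ is free over $\FF_2[c_1,c_2]$. Dividing by $c_1$ gives
\[
P([X_2/{\rm SL}_2])=\frac{1+uv+u^2v+u^2v^2}{1-u^2}.
\]
Let $\mathcal U=[(\bA^3\smallsetminus0)/{\rm SO}_3]$, where ${\rm SO}_3=\PGL_2$. The isotropic vectors form a principal divisor isomorphic to $\Brm\mathbb G_a$. Taking orthogonal complements identifies the rest with $[X_2/{\rm SL}_2]$. The Gysin triangle splits, so $P(\mathcal U)=P([X_2/{\rm SL}_2])-uv$. The Gysin triangle of the origin gives $P(\Brm\PGL_2)\leq P(\mathcal U)/(1-u^3)$, and $\Brm\Gm$ contributes the factor $1/(1-u)$.
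\end{proof}

\begin{lm}\label{upper}
We have
\[
P_G(N_d)\leq\begin{cases}b^{(0)}_d+u^3v^2b^{(1)}_{d-2}&d\text{ even},\\uv\,b_{d-1}/(1-u)^2&d\text{ odd},\end{cases}
\qquad P_G(N_\infty)\leq uv\,b^{(0)}_{g+1}.
\]
In particular $P(\Hg)\leq P_{g,2}$. If equality holds for an even piece $N$, then $W_G(N)\to W(N)$ is surjective.
\end{lm}
\begin{proof}
\emph{Minimal complexes.} Let $\mathcal P$ be the additive category of finite sums of twists of $\Lambda$ and $Q$, with $\PGL_2$-equivariant correspondences modulo $2$ as morphisms. By Lemma \ref{conic}, the vertices of a piece $N$ form a complex in $\mathcal P$. Applying $W_G$ to it gives the first page of a spectral sequence converging to $W_G(N)$. The second page depends only on the homotopy class of the complex. We may therefore replace it by a \emph{minimal} complex, in which no matrix entry of a differential is an isomorphism. It suffices to count the terms of that complex.

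We do so with the coaction of $\CH^*(\PGL_2)/2=\FF_2[\eta]/(\eta^2)$, as in \cite{PS}. For a nonequivariant mod $2$ Chow class $\xi$ on a product of spaces $\PP^d$, write its pullback along the action as $1\otimes\xi+\eta\otimes\partial\xi$. The operator $\partial$ is a derivation and commutes with equivariant correspondences. Chow groups thus give a functor from $\mathcal P$ to graded $\FF_2[\partial]/(\partial^2)$-modules. It sends $\Lambda$ to the trivial module, and $Q$ to the free module $\mathsf F$ with basis $q$ and $y=\partial q$.

The ring ${\rm End}(Q)$ is $\{(a,b)\in\ZZ^2:a\equiv b\bmod 2\}\otimes\FF_2$, whose nonunits are nilpotent. Hence the functor preserves minimality. Minimal models of complexes of modules are unique. So it is enough to find those of the bar complexes of $\Pi/2$, viewed as complexes of $\FF_2[\partial]/(\partial^2)$-modules.

\emph{The count.} We have $\Pi/2=D\otimes\Gamma'$, where $D=\FF_2[q,y]/(y^2)$ with $\partial q=y$, and $\Gamma'$ is the part of even size of $\Gamma/2$, on which $\partial=0$. The Eilenberg--Zilber equivalence commutes with $\partial$. So each bar complex is homotopy equivalent to the corresponding one for $D$, tensored with the trivial module ${\rm Tor}^{\Gamma'}(\FF_2,\FF_2)$. In size $m$ this module has series $b_m-u^2v^2b_{m-2}$.

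Let $\mathsf C$ be the minimal model of the part of size $d$ of the bar complex of $\FF_2\otimes^{\mathbf L}_D\FF_2$, or of a part of even size $d$ of that of $\FF_2\otimes^{\mathbf L}_D\FF_2[q]$. It lives in degrees at most $d$, and its homology lies in degree $d$. With $e_0^{[d]}$ denoting a divided power, the homology has basis $e_0^{[d]},\epsilon e_0^{[d-1]}$ in the first case (for $d>0$) and $e_0^{[d]}$ in the second.

Apply $\ker\partial/{\rm im}\,\partial$ to each term of the bar complex. By the K\"unneth formula this replaces $D$ by $\FF_2[q^2]\otimes\bigwedge(qy)$. The resulting complex is acyclic for $d$ odd. For $d=2a$ its homology lies in degree $a$ and has the same dimension as that of $\mathsf C$. This homology counts the trivial summands in the terms of $\mathsf C$.

Since $\mathsf C$ is minimal and exact below degree $d$, its lowest nonzero term has no free summand unless it lies in degree $d$. For $d$ odd, $\mathsf C$ is therefore one copy of $\mathsf F$, with $y$ corresponding to $e_0^{[d]}$. For $d=2a$, the term $\mathsf C_a$ is trivial and $\mathsf C$ is the beginning of its minimal free resolution. There is no extra free summand in degree $d$, as it would enlarge the homology. So $\mathsf C$ is a sum of complexes
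\[
\mathsf F\to\dots\to\mathsf F\to\FF_2\qquad\text{in degrees }2a,\dots,a,
\]
one for each basis element of the homology.

Each step to the right multiplies the bidegree by $u/v$. We have $P_G(Q)=1/(1-u)^2$ and $P_G(\Lambda)\leq\omega_0$. So a basis element of bidegree $u^jv^r$ contributes at most $u^jv^r\omega_a$. This gives the stated bounds, and their sum is $P_{g,2}$.

If equality holds, all differentials vanish on $W_G$ of the minimal complex and in the spectral sequence. For an even piece, $W(N)$ is spanned by the fundamental classes of the leftmost terms above. These classes are equivariant, so they come from $W_G(N)$.
\end{proof}

\subsection{Comparison with \'etale cohomology}
Let $G_0\simeq\mu_2^3$ be the subgroup of $G$ generated by $x_0\mapsto-x_0$, the exchange of $x_0$ and $x_1$, and $-1\in\Gm$. Let $Z\subset X_n$ be its fixed locus. We use three classical facts \cite{Bor,Qui}, which hold equally in \'etale cohomology.
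\begin{itemize}
\item The ring $S=\Hb^*(\Brm G)$ is polynomial on generators $w_2,w_3,\nu$ of degrees $2,3,2$.
\item The $S$-module $\Hb^*(\Brm G_0)$ is finite and free, and by Leray--Hirsch $\Hb^*([X_n/G_0])=\Hb^*(\Brm G_0)\otimes_S\Hb^*(\Hg)$.
\item Restriction from $[X_n/G_0]$ to $Z\times\Brm G_0$ is an isomorphism after inverting the nonzero elements of $\Hb^*(\Brm G_0)$.
\end{itemize}
Hence $\Hb^*(\Hg)$ has rank $\dim\Hb^*(Z)$ over $S$, and its torsion submodule is the kernel of restriction to $Z\times\Brm G_0$.

\begin{lm}\label{equal}
The bounds of Lemma \ref{upper}, including $P(\Hg)\leq P_{g,2}$, are equalities, and $\Hg$ is $2$-split.
\end{lm}
\begin{proof}
Write ${\rm sp}$ for the substitution $u=\tau^2$, $v=\tau^{-1}$. For every $a$, ${\rm sp}(\omega_a)$ is the Poincar\'e series of $S$. By \eqref{Tdeg} and Proposition \ref{split}, the spectral sequence of our filtration for $\Hb_T$ degenerates, and $\Hb_T^*(N_d)$ has series ${\rm sp}\,P_T(N_d)$.

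Let $N$ be an odd piece. By \eqref{betti}, \eqref{series} and Lemma \ref{upper}, the series of $\Hb^*_T(N)$ is at least $1+\tau^2$ times that of $\Hb_G^*(N)$. The Gysin sequence of the conic bundle $\pi$ gives the opposite inequality. So $\pi^*$ is injective on $\Hb^*_G(N)$, and this group attains the specialized bound. In particular it is killed by $w_3$ and has rank $0$.

Let $N$ be an even piece. The Leray spectral sequence $S\otimes\Hb^*(N)\Rightarrow\Hb^*_G(N)$ shows that $\Hb^*_G(N)$ has rank at most $\dim W(N)$. If equality holds, then $\Hb^*_G(N)$ is free and attains the specialized bound. By \eqref{series}, the sum of $\dim W(N)$ over the even pieces is $2\sum_{m\leq g+1}b_m(1,1)$.

Put $a=(g+1)/2$. The forms fixed by $G_0$ are the forms of degree $a$ in $(x_0^2+x_1^2)^2$ and $x_0^2x_1^2$. Such a form is square-free exactly when its roots on the quotient line are distinct and avoid the three rational branch points. So $Z\simeq\Gm\times C_a(\Gm\smallsetminus1)$, which is $2$-split by Proposition \ref{conf}. The cube of $C_i$ and Lemma \ref{tate} identify $W(C_i)$ with the part of size at most $i/2$ of $\bigwedge(e_0)\otimes\BB/2$. Using Lemma \ref{puncture}, we find that $\dim\Hb^*(Z)$ is the coefficient of $w^a$ in
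\[
\frac{2(1+w^2)}{(1-w)^3}\prod_{i\geq2}\frac{1+w^{2^i}}{1-w^{2^i}}
=\frac2{1-w}\prod_{i\geq0}\frac{1+w^{2^i}}{1-w^{2^i}}.
\]
This coefficient is again $2\sum_{m\leq g+1}b_m(1,1)$.

It follows that every even piece has maximal rank, and that the spectral sequence of the filtration for $\Hb_G$ degenerates after tensoring with the fraction field of $S$. Its first page injects into the sum of this localization and the first page for $\Hb_T$. Both of those spectral sequences degenerate, so the one for $\Hb_G$ does too, and
\[
\Hb^*(\Hg)\to\Hb^*([X_n/T])\oplus\Hb^*(Z\times\Brm G_0)
\]
is injective. Thus $\Hb^*(\Hg)$ has series ${\rm sp}\,P_{g,2}$. This forces equality in \eqref{betti} and in Lemma \ref{upper}. Lemma \ref{detect}(2) now shows that $\Hg$ is $2$-split.
\end{proof}

\subsection{The order of the torsion}

\begin{proof}[End of the proof of Proposition \ref{odd}]
Let $\beta W$ be the homology of the Bockstein on $W$. A summand $\ZZ/2^a$ of $H_r(\bW)$ contributes to $\beta W$ in degrees $r$ and $r+1$ if $a\geq2$, and does not contribute if $a=1$. So it suffices to show that $\beta W(\Hg)$ vanishes in degrees $r\geq2$. For $[X_n/T]$ this holds by Corollary \ref{modl}(1).

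Let $N$ be an even piece, and consider
\[
\Phi=(\pi^*,t\pi^*):\bW_G(N)^{\oplus2}\to\bW_T(N).
\]
Its composite with $(\pi_*(t\,\cdot),\pi_*)$ is $2$, so its kernel on homology is killed by $2$. We claim that $\Phi$ has a section in the derived category. By \eqref{pieces}, the target is a sum of shifts of $\FF_2$, plus $R\cdot1$ for $N_0$ and $R\cdot\epsilon e_0$ for $N_2$.

Modulo $2$ the image of $\Phi$ is an $R$-submodule. So $\Phi$ is surjective on mod $2$ homology, by Lemmas \ref{upper} and \ref{equal} and Nakayama's lemma. Maps from a shift of $\FF_2$ to a complex are its mod $2$ homology classes, so the summands $\FF_2$ lift. The class $1$ is $G$-equivariant. So is $\epsilon e_0$: it is $\pm c_1(\OO(1,-1))$ on $F_{\{1,2\}}=\PP^1\times\PP^1$, whose pushforward to $\PP^2$ vanishes because ${\rm Pic}_G(\PP^2)$ is torsion free. This proves the claim. The complement of the section has homology killed by $2$, so $\Phi$ is an isomorphism on $\beta W$.

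Let $N=N_d$ be an odd piece. The conic is a projective bundle over each of its vertices, so there is an exact sequence of complexes of Chow groups
\[
0\to\bW^j_G(N)\xrightarrow{\pi^*}\bW^j_T(N)\xrightarrow{\pi_*}\bW_G^{j-1}(N)\to0.
\]
By Lemma \ref{equal} it stays short exact on mod $2$ homology, so it gives a long exact sequence for $\beta W$. For $d\geq3$ we have $\beta W_T(N)=0$ by \eqref{pieces}. Then $\beta W_G(N)=0$ by induction on $j$.

Thus, for both $G$ and $T$, the group $\beta W(N_d)$ vanishes for $d\geq3$ and $d=\infty$, and lies in degree $d$ for $d\leq2$. By \eqref{Tdeg} and Lemma \ref{equal}, the groups $W_G(N_d)$ and $W_T(N_d)$ are the graded pieces of $W(\Hg)$ and $W([X_n/T])$, compatibly with the Bockstein. So in both cases $\beta W$ of the whole vanishes in degrees $r\geq3$, and in degree $2$ it is the kernel of $\beta W(N_2)\to\beta W(N_1)$. This kernel is zero for $T$. Since $\pi^*$ is injective on $\beta W_G(N_2)$, it is zero for $G$.
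\end{proof}

\begin{rmk}
The computations of $\CH^*(\Hg)$ in \cite{EF,DL2} exclude small characteristics, but the $\ell$-primary part of $W_g^{j,0}$ does not depend on $k$. For $\ell$ odd or $g$ even this follows from Proposition \ref{torus} and \eqref{TG}. Otherwise write $\CH^*(\Hg)=\CH^*(\Brm G)/J$, where $\CH^*(\Brm G)=\ZZ[\nu,c_2,c_3]/(2c_3)$. The coefficient of $v^0$ in $P_{g,2}$ shows that $J$ lies in $2\,\CH^*(\Brm G)$, which embeds in $R$. The image of $J$ in $R$ is spanned by pushforwards from the $E_I$, and these do not depend on $k$ by Lemma \ref{conic}.
\end{rmk}

\end{document}
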